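\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\aztec}{\mathrm{AD}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\midp}{mid}

\title{Domino tilings, the wave equation and Archimedes' theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A theorem of Cohn, Elkies and Propp states that the scaled height function of a uniformly random domino tiling of the Aztec diamond converges uniformly, in probability, to an explicit limit. We give a short, elementary and self-contained proof. Under domino shuffling the random heights satisfy an exact linear wave equation, driven by the sum of a forward and a backward martingale difference. In Fourier variables this is the Chebyshev recurrence with a small error. Its scaled solution tends to $(\sin r)/r$, the characteristic function of the uniform measure on a sphere, and this identifies the limit shape. The proof uses no exact formula for local probabilities, saddle point analysis, variational problem or concentration inequality.
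\end{abstract}

\section{Introduction}

\subsection{Domino tilings and the limit shape theorem}

The \emph{Aztec diamond} $\aztec_n$ is the union of the unit lattice squares contained in $\{|u|+|v|\le n+1\}$. A \emph{domino tiling} is a partition of these squares into adjacent pairs. Elkies, Kuperberg, Larsen and Propp \cite{EKLP} showed that there are $2^{n(n+1)/2}$ tilings. Jockusch, Propp and Shor \cite{JPS} showed that a typical one is frozen outside the inscribed circle.

What happens inside the circle is described by Thurston's height function \cite{Thurston}. Consider the nearest-neighbor graph on
\[
V_n=\{(u,v)\in\Z^2:|u|+|v|\le n+1\},
\]
and call $(u,v)$ \emph{even} or \emph{odd} according to the parity of $n+u+v$. Direct horizontal edges from even to odd vertices and vertical edges from odd to even ones, so that each square is bounded by a directed cycle. The \emph{height function} $\eta:V_n\to\Z$ of a tiling is defined by $\eta(-n,0)=0$ and
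\[
\eta(\mathbf v)-\eta(\mathbf v')=
\begin{cases}
-3&\text{if the edge $\mathbf v\to\mathbf v'$ bisects a domino},\\
1&\text{for every other edge $\mathbf v\to\mathbf v'$}.
\end{cases}
\]
This is consistent because the increments around each square sum to zero. The conventions are those of \cite[Figure 11]{Romik}.

Let $(X,Y)$ be the first two coordinates of a uniformly random point on the sphere inscribed in the cube $[0,1]^3$. Define, on all of $\R^2$,
\begin{gather*}
F(x,y)=\prob(X\le x,\ Y\le y),\qquad G(x,y)=x+y-2F(x,y),\\
R(u,v)=2G\Bigl(\frac{u-v+1}{2},\frac{u+v+1}{2}\Bigr).
\end{gather*}
\emph{Archimedes' theorem} says that the projection of a uniform point of a sphere onto any diameter is uniform on that diameter. In particular $X$ and $Y$ are uniform on $[0,1]$, so $F$ is $1$-Lipschitz in each variable.

\begin{theorem}[The limit shape theorem \cite{CEP}]\label{thm-main}
Let $\eta_n$ be the height function of a uniformly random domino tiling of $\aztec_n$. Then, as $n\to\infty$,
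\[
\max_{(u,v)\in V_n}\Bigl|\frac1n\eta_n(u,v)-R(u/n,v/n)\Bigr|\longrightarrow0
\]
in mean, and hence in probability.
\end{theorem}

This is the main theorem (Theorem 12) of Romik's paper \cite{Romik}. There $F$ is given by a formula with three arctangents, which we recover in Lemma \ref{lem-formula}. On the way we also prove the companion result for alternating sign matrices, \cite[Theorem 11]{Romik}.

\subsection{Earlier proofs}

Cohn, Elkies and Propp \cite{CEP} start from an expression, due to Gessel, Ionescu and Propp, for domino placement probabilities in terms of Krawtchouk polynomials. They estimate it by the saddle point method and exponential sum bounds, and they prove concentration separately. Romik \cite{Romik} starts from a product formula for the law of one row of heights, equivalent to Johansson's Krawtchouk ensemble \cite{Johansson}. He derives a large deviation principle and solves the resulting constrained variational problem by inverting a Hilbert transform. One can also combine the variational principle of Cohn, Kenyon and Propp \cite{CKP} with the tangent plane method of Kenyon and Prause \cite{KP}, or use the asymptotics of Schur generating functions, as Bufetov and Knizel do \cite{BK}. Each of these methods gives more than Theorem \ref{thm-main}, and each rests on a substantial piece of asymptotic analysis.

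\subsection{The method and its sources}

Our proof comes from the identity $\max(b,c)+\min(b,c)=b+c$. When the diamonds of all orders are coupled by domino shuffling, this identity gives a linear wave equation for the random heights. We solve the equation only at frequencies of order $1/n$, where the noise is negligible by a second moment computation. Since heights are Lipschitz, no other frequencies matter.

Several ingredients are known. Compatible pairs of matrices are due to Robbins and Rumsey \cite{RR}. Their relation to tilings and the shuffling algorithm are from \cite{EKLP}; see also Zhang \cite{Zhang} for shuffling as an evolution of heights. We reprove what we need of this.

The closest earlier work is \cite[Section 6.1]{CEP}. Having computed the limit shape, the authors notice in it the fundamental solution of the two-dimensional wave equation. They report an unpublished explanation by Jockusch, who viewed the so-called creation rates as a discrete approximation to that solution. The idea that a discrete wave equation accounts for the mean behavior therefore belongs to them and to him. The same linear recurrence for averages arises by differentiating the octahedron recurrence \cite{PS,DFSG}, and it governs t-embeddings of the Aztec diamond \cite{CR}.

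A linear hyperbolic equation with martingale noise was used by Borodin and Gorin \cite{BG} for the stochastic six-vertex model. The joint use of forward and backward martingales is in the spirit of Lyons and Zheng \cite{LZ}. The law of $(X,Y)$ is, up to an affine map, the Archimedes measure of \cite{AHRV}. What appears to be new is the pathwise equation of Theorem \ref{thm-wave}, and its use to obtain the shape and the concentration around it in a single step.

Section \ref{sec-matrices} constructs the coupling. We derive the wave equation in Section \ref{sec-wave} and solve it in Section \ref{sec-solution}. Section \ref{sec-shape} deduces the limit shape for matrices, and Section \ref{sec-domino} translates it into Theorem \ref{thm-main}. We end with some remarks in Section \ref{sec-remarks}.

\section{Height matrices}\label{sec-matrices}

An \emph{array of order $n$} is an integer matrix $h=(h_{i,j})_{i,j=0}^n$ with $h_{i,j}=\min(i,j)$ on its border, that is, whenever $i$ or $j$ is $0$ or $n$. It is a \emph{height matrix} if all increments along its rows and columns are $0$ or $1$. These increments are the partial column and row sums of the matrix
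\begin{equation}\label{eq-m}
m_{i,j}=h_{i-1,j-1}-h_{i-1,j}-h_{i,j-1}+h_{i,j}\qquad(1\le i,j\le n),
\end{equation}
and $h_{i,j}=\sum_{k\le i,\,l\le j}m_{k,l}$. Height matrices thus correspond bijectively to \emph{alternating sign matrices}: the matrices whose rows and columns have all partial sums in $\{0,1\}$ and total sum $1$.

Arrays $h$ and $g$ of orders $n$ and $n+1$ are \emph{compatible}, written $h\prec g$, if the numbers
\begin{equation}\label{eq-compat}
h_{i,j}-g_{i,j},\qquad h_{i,j}+1-g_{i+1,j+1},\qquad g_{i+1,j}-h_{i,j},\qquad g_{i,j+1}-h_{i,j}
\end{equation}
are nonnegative for all $0\le i,j\le n$. Those that involve a border entry of $g$ are automatically zero. Compatible arrays are always height matrices, as one sees from the chain
\[
h_{i,j-1}\le g_{i,j}\le h_{i,j}\le g_{i+1,j}\le h_{i,j-1}+1\qquad(0\le i\le n,\ 1\le j\le n)
\]
and its transpose.

Fix a height matrix $h$ of order $n\ge1$. For $1\le i,j\le n$ write
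\[
a=h_{i-1,j-1},\qquad b=h_{i-1,j},\qquad c=h_{i,j-1},\qquad d=h_{i,j},
\]
and define the integer intervals
\[
I^-_{i,j}=[\max(a,d-1),\ \min(b,c)],\qquad I^+_{i,j}=[\max(b,c),\ \min(a+1,d)].
\]
Both are nonempty subsets of $\{a,a+1\}$. We write $\len$ for the length of such an interval, which is $0$ or $1$, and $\midp$ for its midpoint. The two inner endpoints in the display add up to $b+c$, and the two outer ones add up to $a+d$. Subtracting and adding these relations gives the two identities on which the proof rests:
\begin{align}
\len I^+_{i,j}-\len I^-_{i,j}&=m_{i,j},\label{eq-len}\\
\midp I^+_{i,j}+\midp I^-_{i,j}&=\tfrac12(a+b+c+d).\label{eq-mid}
\end{align}

\begin{lemma}\label{lem-free}
The arrays $g$ with $h\prec g$ are obtained by choosing $g_{i,j}\in I^+_{i,j}$ freely for $1\le i,j\le n$. The arrays $f$ with $f\prec h$ are obtained by choosing $f_{i-1,j-1}\in I^-_{i,j}$ freely for $1\le i,j\le n$. There are $2^n$ times as many of the former as of the latter.
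\end{lemma}

\begin{proof}
The four compatibility inequalities containing an interior entry $g_{i,j}$ say that $g_{i,j}\in I^+_{i,j}$. The four containing $f_{i-1,j-1}$ say that $f_{i-1,j-1}\in I^-_{i,j}$. Every such choice of $f$ has the correct border: if $i=1$ then $a=b=0$ and $I^-_{i,j}=\{0\}$; if $i=n$ then $d-1=c=j-1$ and $I^-_{i,j}=\{j-1\}$; and the cases $j=1,n$ are symmetric. An interval has $2^{\len}$ elements, so by \eqref{eq-len} the ratio of the two counts is $2^{\sum m_{i,j}}=2^n$.
\end{proof}

Define a Markov chain $H^0\prec H^1\prec H^2\prec\cdots$ by starting from the unique arrays of orders $0$ and $1$, and choosing $H^{n+1}$ uniformly among the arrays $g$ with $H^n\prec g$. This is domino shuffling. Let $M^n$ be the alternating sign matrix of $H^n$.

\begin{lemma}\label{lem-uniform}
The pair $(H^n,H^{n+1})$ equals each compatible pair of orders $n$ and $n+1$ with probability $2^{-n(n+1)/2}$.
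\end{lemma}

\begin{proof}
This is clear for $n=0$. By induction and Lemma \ref{lem-free}, a pair $h\prec g$ has probability
\[
2^{-(n-1)n/2}\,\frac{\#\{f:f\prec h\}}{\#\{g':h\prec g'\}}=2^{-n(n+1)/2}.\qedhere
\]
\end{proof}

Note that $\len I^+_{i,j}=1$ exactly when $a=b=c=d-1$, that is, when $m_{i,j}=1$. Hence $\prob(M^n=m)=2^{N_+(m)-n(n+1)/2}$, where $N_+(m)$ counts the entries equal to $1$. This law is called \emph{domino measure} in \cite{Romik}.

\section{A stochastic wave equation}\label{sec-wave}

Extend $H^n$ to $\Z^2$ by replacing each index with the nearest element of $\{0,\dots,n\}$. The mixed differences \eqref{eq-m} of the extension vanish outside $\{1,\dots,n\}^2$. For $1\le i,j\le n$ put
\[
\xi^n_{i,j}=H^{n+1}_{i,j}-\midp I^+_{i,j},\qquad
\zeta^n_{i,j}=H^{n-1}_{i-1,j-1}-\midp I^-_{i,j},
\]
where both intervals are computed from $H^n$. For all other $(i,j)$ put $\xi^n_{i,j}=\zeta^n_{i,j}=0$. These variables are bounded by $1/2$ in absolute value.

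\begin{theorem}\label{thm-wave}
For all $n\ge1$ and $(i,j)\in\Z^2$,
\begin{equation}\label{eq-wave}
H^{n+1}_{i,j}+H^{n-1}_{i-1,j-1}
=\tfrac12\bigl(H^n_{i-1,j-1}+H^n_{i-1,j}+H^n_{i,j-1}+H^n_{i,j}\bigr)+\xi^n_{i,j}+\zeta^n_{i,j}.
\end{equation}
The variables $\xi^n_{i,j}$, indexed by all triples $(n,i,j)$, are pairwise orthogonal in $L^2$. So are the variables $\zeta^n_{i,j}$.
\end{theorem}

\begin{proof}
For $1\le i,j\le n$, equation \eqref{eq-wave} is \eqref{eq-mid}. Elsewhere it involves only border values: with $k=\min(i,j)$, both sides equal $0$ if $k\le0$, equal $2k-1$ if $1\le k\le n$, and equal $2n$ if $k>n$.

Condition on $H^0,\dots,H^n$. This determines $\xi^l$ for $l<n$. By Lemma \ref{lem-free}, the interior entries of $H^{n+1}$ are conditionally independent and uniform on the intervals $I^+_{i,j}$. So the $\xi^n_{i,j}$ are conditionally independent with mean zero, which proves the first orthogonality claim.

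Now condition on $H^n,H^{n+1},\dots$ instead. This determines $\zeta^l$ for $l>n$. By the Markov property the conditional law of $H^{n-1}$ is its law given $H^n$ alone, which by Lemma \ref{lem-uniform} is uniform on $\{f:f\prec H^n\}$. By Lemma \ref{lem-free} the $\zeta^n_{i,j}$ are conditionally independent with mean zero, which proves the second claim.
\end{proof}

We will not need to know anything about the correlations between the two families.

\section{The solution at low frequencies}\label{sec-solution}

Let $\mu$ be the law of $(X,Y)$, and consider the random signed measure
\[
\mu_N=\frac1N\sum_{i,j=1}^N M^N_{i,j}\,\delta_{(i/N,\,j/N)}.
\]
For a signed measure $\nu$ on $[0,1]^2$ write $\hat\nu(s,t)=\int e^{\ii(sx+ty)}\,d\nu(x,y)$.

\begin{theorem}\label{thm-fourier}
For all $s,t\in\R$ we have $\hat\mu_N(s,t)\to\hat\mu(s,t)$ in $L^2$ as $N\to\infty$.
\end{theorem}

\begin{proof}
Define the polynomials
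\[
P_n(z,w)=\sum_{i,j=1}^n M^n_{i,j}z^iw^j=(1-z)(1-w)\sum_{i,j\ge1}H^n_{i,j}z^iw^j,
\]
where the last sum is a formal power series. Then $P_0=0$, $P_1=zw$, and \eqref{eq-wave} becomes the polynomial identity
\[
P_{n+1}-\tfrac12(1+z)(1+w)P_n+zwP_{n-1}=(1-z)(1-w)\sum_{i,j=1}^n(\xi^n_{i,j}+\zeta^n_{i,j})z^iw^j.
\]
Put $\alpha=s/(2N)$, $\beta=t/(2N)$, $z=e^{2\ii\alpha}$ and $w=e^{2\ii\beta}$. Define $\theta\in[0,\pi]$ by $\cos\theta=\cos\alpha\cos\beta$. The numbers $Q_n=e^{-\ii(n+1)(\alpha+\beta)}P_n(z,w)$ satisfy $Q_0=0$, $Q_1=1$ and
\[
Q_{n+1}-2\cos\theta\,Q_n+Q_{n-1}=\sum_{i,j=1}^n\gamma^n_{i,j}(\xi^n_{i,j}+\zeta^n_{i,j}),
\]
where the $\gamma^n_{i,j}$ are deterministic and have modulus $|1-z|\,|1-w|\le|st|/N^2$.

Without the right-hand side, the solution would be $U_n=\sin(n\theta)/\sin\theta$, which satisfies $|U_n|\le n$. (Such quotients are extended by continuity where the denominator vanishes.) By linearity,
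\[
Q_N-U_N=\sum_{n=1}^{N-1}\sum_{i,j=1}^nU_{N-n}\gamma^n_{i,j}\,\xi^n_{i,j}
+\sum_{n=1}^{N-1}\sum_{i,j=1}^nU_{N-n}\gamma^n_{i,j}\,\zeta^n_{i,j}.
\]
Each of the two sums has at most $N^3$ terms. These are pairwise orthogonal by Theorem \ref{thm-wave}, and are bounded by $|st|/(2N)$. Therefore
\[
\bigl\|Q_N/N-U_N/N\bigr\|_{L^2}\le\frac{|st|}{\sqrt N}.
\]
Since $N^2(1-\cos\theta)\to(s^2+t^2)/8$, we have $N\theta\to r:=\frac12\sqrt{s^2+t^2}$, and so $U_N/N\to(\sin r)/r$. It follows that, in $L^2$,
\[
\hat\mu_N(s,t)=e^{\ii(N+1)(\alpha+\beta)}\,\frac{Q_N}{N}\longrightarrow e^{\ii(s+t)/2}\,\frac{\sin r}{r}.
\]
By Archimedes' theorem $s(X-\frac12)+t(Y-\frac12)$ is uniform on $[-r,r]$, so the limit is $\hat\mu(s,t)$.
\end{proof}

\section{The limit shape of the height matrix}\label{sec-shape}

\begin{theorem}\label{thm-asm}
The height matrix $H^N$ of an alternating sign matrix chosen according to domino measure satisfies
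\[
\E\max_{0\le i,j\le N}\Bigl|\frac1NH^N_{i,j}-F(i/N,j/N)\Bigr|\longrightarrow0\qquad(N\to\infty).
\]
\end{theorem}

\begin{proof}
Let $\nu_N=\mu_N-\mu$, and for $(x,y)\in[0,1]^2$ let
\[
D_N(x,y)=\nu_N([0,x]\times[0,y])=\frac1NH^N_{\lfloor Nx\rfloor,\lfloor Ny\rfloor}-F(x,y).
\]
For $s,t\ne0$, Fubini's theorem gives
\[
\int_0^1\!\!\int_0^1D_N(x,y)e^{\ii(sx+ty)}\,dx\,dy
=-\frac1{st}\int(e^{\ii s}-e^{\ii sx})(e^{\ii t}-e^{\ii ty})\,d\nu_N(x,y).
\]
The right-hand side is a fixed linear combination of four values of $\hat\nu_N$, so it tends to $0$ in mean by Theorem \ref{thm-fourier}. The exponentials with $s,t$ odd multiples of $\pi$ form an orthonormal basis of $L^2([0,1]^2)$. Since $|D_N|\le1$, it follows by approximation that $\E|\int D_N\varphi|\to0$ for every $\varphi\in L^2([0,1]^2)$.

Cut $[0,1]^2$ into $K^2$ equal squares $S$. The increments of $H^N$ are $0$ or $1$, and $F$ is $1$-Lipschitz in each variable, so $D_N$ varies by at most $4/K+2/N$ on each $S$. Comparing $D_N$ with its averages over these squares gives
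\[
\sup|D_N|\le\frac4K+\frac2N+K^2\sum_S\Bigl|\int_SD_N\Bigr|.
\]
Take expectations, let $N\to\infty$, and then let $K\to\infty$.
\end{proof}

The next lemma serves only to check that $F$ is the function written in \cite[Theorems 7 and 11]{Romik}.

\begin{lemma}\label{lem-formula}
On $[0,1]^2$ we have $F(x,0)=0$ and $F(x,y)=x-F(x,1-y)$; in particular $F(x,\frac12)=x/2$. For $0<y<\frac12$, put $p=x-\frac12$ and $q=\frac12-y$. Then $F(x,y)=0$ if $p\le-\sqrt{y(1-y)}$, and $F(x,y)=y$ if $p\ge\sqrt{y(1-y)}$. In between,
\begin{equation}\label{eq-formula}
F(x,y)=\frac y2+\frac1\pi\Bigl[p\arctan\frac{\delta}{q}+\frac12\arctan\frac{2pq}{\delta}-q\arctan\frac p\delta\Bigr],
\qquad\delta=\sqrt{\tfrac14-p^2-q^2}.
\end{equation}
\end{lemma}

\begin{proof}
The first assertions follow from the uniformity of $X$ and $Y$ and the symmetry $Y\mapsto1-Y$. Given $X=x$, the random point is uniform on a circle of radius $\rho=\sqrt{1/4-p^2}$. Thus $F(\cdot,y)$ is the integral from $0$ of $\prob(Y\le y\mid X=x)$. This probability equals
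\[
\frac1\pi\arccos\frac q\rho=\frac1\pi\arctan\frac\delta q
\]
if $\rho>q$, that is, if $|p|<\sqrt{y(1-y)}$, and it is zero otherwise.

The three arctangents in \eqref{eq-formula} have $p$-derivatives $-pq/(\rho^2\delta)$, $q/(2\rho^2\delta)$ and $1/\delta$. (For the second, use $\delta^2+4p^2q^2=4\rho^2(\delta^2+p^2)$.) So the derivative of the bracket is
\[
\arctan\frac\delta q+\frac{q}{\rho^2\delta}\Bigl(-p^2+\frac14-\rho^2\Bigr)=\arctan\frac\delta q,
\]
as required. As $p\to\pm\sqrt{y(1-y)}$ the bracket tends to $\pm\pi y/2$. Hence the right-hand side of \eqref{eq-formula} starts at $0$ and ends at $y$.
\end{proof}

\section{From height matrices to domino tilings}\label{sec-domino}

It remains to recall from \cite{EKLP} that a tiling is a compatible pair written in other coordinates.

\begin{proof}[Proof of Theorem \ref{thm-main}]
Call an edge \emph{outer} if it has an endpoint with $|u|+|v|=n+1$. The remaining edges are exactly those that separate two squares of $\aztec_n$. Given a function $\eta$ on $V_n$ with $\eta(-n,0)=0$, define $\sigma$ on each edge $\mathbf v\to\mathbf v'$ by $\eta(\mathbf v)-\eta(\mathbf v')=1-4\sigma$. The values of $\sigma$ around any square sum to $1$. So if they are nonnegative integers and vanish on outer edges, they match each square with exactly one neighbor, and $\eta$ is the height function of this tiling. Conversely, every height function has these properties.

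Parametrize the values of $\eta$ at the even and the odd vertices by
\begin{align*}
\eta(i+j-n,\ j-i)&=2(i+j)-4h_{i,j}&&(0\le i,j\le n),\\
\eta(i+j-n-1,\ j-i)&=2(i+j)-1-4g_{i,j}&&(0\le i,j\le n+1).
\end{align*}
The values of $\sigma$ on the edges to the left of, to the right of, below and above the even vertex $(i+j-n,j-i)$ are then the four numbers \eqref{eq-compat}, in that order. The normalization of $\eta$ reads $h_{0,0}=0$. Given this, $\sigma$ is integer-valued if and only if $h$ and $g$ are. The vanishing of $\sigma$ on outer edges reads
\[
g_{0,j}=h_{0,j}=g_{0,j+1},\qquad g_{n+1,j}=h_{n,j}=g_{n+1,j+1}-1\qquad(0\le j\le n),
\]
together with the transposed relations. This says that $h$ and $g$ equal $\min(i,j)$ on their borders. Tilings of $\aztec_n$ are therefore in bijection with compatible pairs $h\prec g$ of orders $n$ and $n+1$. By Lemma \ref{lem-uniform}, we may take the uniformly random tiling to be the one given by $(H^n,H^{n+1})$.

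At an even vertex $(u,v)=(i+j-n,j-i)$ we have $R(u/n,v/n)=2G(i/n,j/n)$, so
\[
\Bigl|\frac1n\eta_n(u,v)-R(u/n,v/n)\Bigr|=4\,\Bigl|\frac1nH^n_{i,j}-F(i/n,j/n)\Bigr|.
\]
The maximum of this over even vertices tends to $0$ in mean by Theorem \ref{thm-asm}. Every odd vertex has an even neighbor, whose height differs from its own by at most $3$. As $R$ is Lipschitz, including the odd vertices changes the maximum by $O(1/n)$.
\end{proof}

\section{Concluding remarks}\label{sec-remarks}

\subsection{The arctic circle}

In this proof the arctic circle appears as the outline of a sphere: it bounds the support of $\mu$. Low frequencies do not detect individual dominoes. So, like the proof in \cite{Romik}, ours gives neither the exact freezing proved in \cite{JPS} nor the pointwise placement probabilities of \cite{CEP}. It also bypasses the large deviation principle of \cite{Romik} and does not reprove it.

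\subsection{Other measures on alternating sign matrices}

The weight $2^{N_+}$ is what makes both the forward and the backward step of the chain a family of independent fair coin tosses, so that \eqref{eq-mid} becomes an equation with centered noise. We know of no substitute for uniformly random alternating sign matrices. Their limit shape, posed as an open problem in \cite{Romik}, was recently obtained by Bufetov and Obukhov \cite{BO} by variational methods.

\end{document}
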